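\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Rev{\mathrm{Rev}}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\opt{\mathrm{opt}}
\newcommand\dist{\mathrm{dist}}
\newcommand\E{\mathbb E}
\newcommand\bb{\mathbf b}
\newcommand\dd{\,\mathrm d}

\title{The Optimal Trade-off between Stochastic and Adversarial Guarantees in Market-Wide Budget Throttling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Advertising platforms enforce budgets by throttling, that is, by withdrawing advertisers from some auctions.
For a single advertiser, one algorithm can be nearly optimal for stochastic and adversarial inputs at once.
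A platform that throttles all advertisers faces the AdWords problem, where the two goals conflict. Mirrokni, Oveis Gharan and Zadimoghaddam (2012) proved this and left the optimal trade-off open.
We give an algorithm that attains it.
We first identify the states from which a competitive ratio $\mu$ can still be guaranteed. In markets with many small advertisers, they are exactly the states satisfying one explicit concave inequality.
We then propose the PCB algorithm, which optimizes stochastic revenue subject to this inequality.
For every $\mu\le 1-1/e$, PCB is $\mu$-competitive and has the largest stochastic ratio of any $\mu$-competitive algorithm, even one that is told the distribution.
Finally, we estimate this ratio.
At $\mu=1-1/e$ it lies between $0.85$ and $0.913$, against the earlier bounds $0.76$ and $0.976$. For general $\mu$ it is $1-\Theta(\mu^2)$.
\end{abstract}

\section{Introduction}

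Online advertising slots are sold in a long stream of auctions, and most advertisers cap their total payment with a budget.
A common way to enforce the cap is \emph{throttling}: the advertiser is left out of some auctions, and her bid is unchanged in the others \cite{KMS13}.
A throttling rule has to cope with two kinds of days.
Usually traffic is statistically regular, and the rule should learn the pattern and exploit it.
Occasionally traffic is erratic, and the rule should still perform acceptably.

Chen et al.~\cite{Chen22} show that these demands are compatible for a single advertiser in repeated second-price auctions.
Their algorithm has near-optimal regret for i.i.d.\ values and the optimal competitive ratio for adversarial values.
In their model the competing bids are exogenous.
A real platform throttles everybody, and each decision changes who wins and whose budget is spent.
This paper asks what a single rule can guarantee for the revenue of the whole market.

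The platform's problem is the AdWords problem \cite{MSVV07,GMNS10}, and each input model alone is well understood.
The Balance algorithm has the optimal competitive ratio $1-1/e$ \cite{MSVV07}, and learning algorithms earn a $1-o(1)$ fraction of the optimum on stochastic inputs \cite{DH09}.
Mirrokni, Oveis Gharan and Zadimoghaddam~\cite{MOZ12} showed that no algorithm does both.
A $(1-1/e)$-competitive algorithm earns at most $0.976$ of the stochastic optimum in the worst case, while Balance earns at least $0.76$.
This leaves two questions. What limits the stochastic performance of a competitive algorithm, and which algorithm reaches the limit?

\subsection{Our Contributions and Techniques}

Let $\sigma^*(\mu)$ be the best stochastic ratio of a $\mu$-competitive strategy. Our results are summarized in Table~\ref{tab:summary}.

\paragraph{Characterization and impossibility results.}
We define an explicit concave function of the current spending, called the \emph{slack}.
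If the slack is nonnegative, switching to Balance secures the ratio $\mu$ whatever happens next (Lemma~\ref{lem:balance}).
Our key result is the converse.
When each advertiser is split into many small ones, \emph{every} $\mu$-competitive strategy keeps the slack nonnegative, up to a vanishing error, even if it is randomized (Theorem~\ref{thm:necessary}).
The slack is the gap between revenue and the dual objective in the standard primal--dual analysis, so that analysis accounts for all competitive strategies.
It follows that their stochastic revenue is bounded by the value of a convex program (Theorem~\ref{thm:upper}).

\paragraph{An optimal algorithm.}
The PCB algorithm (Plan, Check, Balance) solves this program on a sample and tracks the solution. It falls back on Balance if the slack becomes too negative.
It is deterministic, runs in polynomial time, needs no knowledge of the distribution, and works for both i.i.d.\ and random-order inputs.
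For every $\mu$, it is $\mu$-competitive and has stochastic ratio exactly $\sigma^*(\mu)$ (Corollary~\ref{cor:main}).
In markets of small advertisers it is moreover optimal distribution by distribution.

\paragraph{Comparison between the two input models.}
We prove $0.85\le\sigma^*(1-1/e)\le0.913$ (Theorem~\ref{thm:endpoint}).
For the lower bound we discount each advertiser's bid according to her \emph{speed} of spending, whereas Balance looks only at the amount spent.
We also prove $1-\sigma^*(\mu)=\Theta(\mu^2)$ (Theorem~\ref{thm:quadratic}).
So giving up an $\varepsilon$ fraction of stochastic revenue buys a competitive ratio of order $\sqrt\varepsilon$, matching the impossibility result in \cite{MOZ12}.

We express $\sigma^*(\mu)$ as an infimum of convex programs and attain it, but we do not find a closed form for it.
As in \cite{Chen22}, our guarantees are asymptotic in the number of auctions, for a fixed set of advertisers.

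\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & Best earlier result we know & This paper\\
\midrule
Algorithm attaining $\sigma^*(\mu)$ & none & PCB\\
Lower bound on $\sigma^*(1-1/e)$ & $0.76$ \cite{MOZ12} & $0.85$\\
Upper bound on $\sigma^*(1-1/e)$ & $0.976$ \cite{MOZ12} & $0.913$\\
Loss $1-\sigma^*(\mu)$ & $\Omega(\mu^2)$ \cite{MOZ12}, $O(\mu)$ \cite{MNS07} & $\Theta(\mu^2)$\\
\bottomrule
\end{tabular}
\caption{The trade-off between the competitive ratio $\mu$ and the stochastic ratio.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

Throttling has been studied as a deployed system \cite{KMS13}, through its equilibria \cite{CKK21,Liu26}, and as a single buyer's learning problem \cite{Chen22}.
Goel et al.~\cite{GMNS10} treat the choice of participants in second-price auctions as an AdWords problem, and we follow them.
Guarantees for both input models are known for general online allocation \cite{BLM23,CSCM26}. There the competitive ratio degrades as the per-round budget shrinks, while ours does not depend on the budgets.

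The closest work is \cite{MOZ12}.
Mahdian et al.~\cite{MNS07} combine Balance with a possibly wrong plan, and the rule behind Theorem~\ref{thm:quadratic} is a variant of theirs.
Later work treats fractional matching with advice \cite{CJS25}.
Optimal trade-offs with advice are known for two-stage matching \cite{JM22} and for a single resource \cite{BKK23}.
The latter also optimizes predicted reward subject to a description of the robust policies.

Technically, the slack comes from the primal--dual analysis of Buchbinder et al.~\cite{BJN07}.
Our adversary runs the triangular instance of \cite{KVV90,MSVV07} on part of the market.
We track a plan by Blackwell's rule \cite{Bla56}.
Allocating a batch of auctions by a concave program, as we do in Appendix~\ref{app:endpoint}, is an idea from \cite{FN21}.

\section{Model}

\paragraph{Basic settings.}
There are $n$ buyers and $T$ auctions.
Buyer $i$ has budget $B_i=\rho_iT$, where $n$ and $\rho\in\mathbb R^n_{>0}$ stay fixed as $T$ grows.
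In round $t$ the platform sees the bids $v_{t,i}\in[0,1]$, chooses the participants, and runs a second-price auction, breaking ties as it wishes.
To make buyer $i$ win, it removes those who outbid her.
The largest price $b_{t,i}$ she can then be charged is the highest other bid not exceeding $v_{t,i}$, or $0$ if there is none.

\paragraph{The throttling strategy.}
Only the price vector $b_t$ matters, and we allow it to be any point of $[0,1]^n$.
A strategy knows $\rho$ and $T$ and may be randomized.
After seeing $b_t$, it picks at most one winner $i$ and charges her at most $b_{t,i}$. Our strategies always charge exactly $b_{t,i}$.
If $s_i$ is the total charged to buyer $i$, the revenue is
\[\Rev=\sum_i\min\{B_i,s_i\}.\]
This is the AdWords problem with small bids.

In our hard instances every positive bid is shared by at least two buyers, so $b_t=v_t$. All results therefore hold both for second-price throttling and for general AdWords.
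If exhausted buyers may not set prices, the platform can stop a buyer from winning once less than $2$ remains in her budget. This costs at most $2n$.

\subsection{Input Models and Benchmarks}

For a sequence $\bb$ of price vectors, let $P(\bb)$ be the set of spending vectors achievable by fractional allocation when budgets are ignored:
\[P(\bb)=\Big\{a\in\mathbb R^n_+:\ a_i\le\textstyle\sum_tx_{t,i}b_{t,i}\text{ for some }x\ge0\text{ with }\sum_ix_{t,i}\le1\text{ for all }t\Big\}.\]
For a distribution $F$ on $[0,1]^n$, let $P_F$ be the analogous set of expected spending vectors in one round.
These sets are compact, convex and closed downward in $\mathbb R^n_+$.
Write $h_P(p)=\max_{a\in P}\langle p,a\rangle$, so that $h_{P_F}(p)=\E\max_ip_ib_i$ for $p\ge0$. Let
\[\dist(P,P')=\max_{p\in[0,1]^n}|h_P(p)-h_{P'}(p)|.\]

\paragraph{Adversarial inputs and competitive ratio.}
Let $\OPT(\bb)=\max\{\sum_ia_i:a\in P(\bb),\ a\le B\}$.
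As in \cite{Chen22}, a strategy is (asymptotically) \emph{$\mu$-competitive} if, for all $n$ and $\rho$,
\[\liminf_{T\to\infty}\ \inf_{\bb}\ \tfrac1T\big(\E[\Rev]-\mu\,\OPT(\bb)\big)\ge0.\]
No ratio above $1-1/e$ is possible \cite{MSVV07}, so we assume $0<\mu\le1-1/e$.

\paragraph{Stochastic inputs and stochastic ratio.}
A \emph{market} is a pair $(\rho,F)$. Its fluid optimum is $\opt(\rho,F)=\max\{\sum_ia_i:a\in P_F,\ a\le\rho\}$.
A strategy has \emph{stochastic ratio} $\sigma$ if, in every market, i.i.d.\ inputs from $F$ give
$\liminf_T\E[\Rev]/T\ge\sigma\,\opt(\rho,F)$.

An \emph{informed} strategy receives $F$ as a hint, but must be competitive on all inputs whatever the hint.
We define $\sigma^*(\mu)$ as the supremum of the stochastic ratios of informed $\mu$-competitive strategies.
Our algorithm takes no hint. It also handles the \emph{random-order} model, in which an arbitrary list of $T$ vectors is shuffled and $F$ denotes its empirical distribution.

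\section{Bounds and Impossibility Results}\label{sec:bounds}

In this section we find a constraint that all competitive strategies obey, and deduce a bound on their stochastic revenue. Omitted proofs are in Appendix~\ref{app:bounds}.

\subsection{Adversarial Inputs}

Given spending $s$, let $y_i=\min\{1,s_i/B_i\}$ be the fraction of budget used. Define
\[\psi(y)=\big(e^{y-1}-1+\mu\big)^+\in[0,\mu].\]
The \emph{slack} of $s$ against a set $P$ is
\begin{equation}\label{eq:slack}
S_\mu(s,P)=\min_{a\in P,\ a\le B}\ \sum_i\big[B_iy_i-\mu a_i-(B_i-a_i)\,\psi(y_i)\big].
\end{equation}
Think of $a$ as the offline solution on the auctions so far.
The first two terms measure our lead over $\mu$ times its revenue.
The offline solution still has $B_i-a_i$ to spend, and $\psi(y_i)$ will turn out to be the damage that an adversary can do with each unit of it.

Linear programming duality gives the equivalent form
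\[S_\mu(s,P(\bb))=\sum_iB_iy_i-\min_{0\le q_i\le\mu-\psi(y_i)}\Big[\sum_iB_i(\mu-q_i)+\sum_t\max_ib_{t,i}q_i\Big],\]
which is the primal--dual gap of \cite{BJN07}.

\begin{lemma}\label{lem:slack}
The slack has the following properties.
\begin{enumerate}
\item[(a)] $S_\mu(s,P)\le\sum_iB_iy_i-\mu\max\{\sum_ia_i:a\in P,\ a\le B\}$.
\item[(b)] As a function of $s$, it is concave, nondecreasing and $1$-Lipschitz in the $\ell_1$ norm.
\item[(c)] $|S_\mu(s,P)-S_\mu(s,P')|\le\dist(P,P')$.
\end{enumerate}
\end{lemma}

The \emph{$k$-replica} of an instance splits buyer $i$ into $k$ clones, each with budget $B_i/k$ and the same prices as $i$.
In the replica we admit prices up to $k$.
Dividing all amounts of money by $k$ turns it into an ordinary instance of our model, but we keep the original unit.
Replication does not change the optimum.

\begin{theorem}\label{thm:necessary}
Fix a $\mu$-competitive strategy, informed or not, and fix $\rho$ and $k\ge2$.
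Feed the $k$-replica any sequence $\bb$ of at most $(1-\|\rho\|_1/k)T-nk$ vectors from $[0,1]^n$.
Let $s_i$ be the expected revenue collected from the clones of $i$ by the end of $\bb$. Then
\[S_\mu(s,P(\bb))\ge-6\|\rho\|_1T/k-o(T),\]
where the $o(T)$ term is uniform in $\bb$.
\end{theorem}

The idea is as follows.
The offline solution can pack its spending $a_i$ onto some clones and leave the others untouched.
The strategy cannot imitate this, because the untouched clones are chosen at random afterwards.
A triangular instance on those clones then gives the offline solution their entire budget, and gives the strategy at most a $1-e^{y_i-1}$ fraction of it.
The bound depends only on expected spending, so an oblivious adversary suffices.

\subsection{Stochastic Inputs}

Rescale time to $[0,1]$, and use budgets $\rho$ in \eqref{eq:slack}.
A \emph{path} is a map $s:[0,1]\to\mathbb R^n_+$ with $s(0)=0$ and $s(\theta')-s(\theta)\in(\theta'-\theta)P_F$ for all $\theta<\theta'$.
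It is \emph{safe} if $S_\mu(s(\theta),\theta P_F)\ge0$ for all $\theta$. Define
\begin{equation}\label{eq:V}
V_\mu(\rho,F)=\sup_{s\text{ safe}}\ \sum_i\min\{\rho_i,s_i(1)\}.
\end{equation}
By Lemma~\ref{lem:slack}(b), this is a convex program.
It is always feasible: Appendix~\ref{app:endpoint} constructs a safe path for $\mu=1-1/e$, and the slack only grows when $\mu$ decreases.

\begin{theorem}\label{thm:upper}
Fix a market $(\rho,F)$ and an informed $\mu$-competitive strategy.
Its revenue on the $k$-replica under i.i.d.\ inputs satisfies
\[\limsup_{k\to\infty}\ \limsup_{T\to\infty}\ \E[\Rev]/T\le V_\mu(\rho,F).\]
\end{theorem}

\section{The PCB Algorithm and Performance}\label{sec:alg}

In this section we match Theorem~\ref{thm:upper}. Omitted proofs are in Appendix~\ref{app:alg}.

\subsection{The Algorithm}

PCB is given in Algorithm~\ref{alg:pcb}. There $s_t$ denotes the spending vector after round $t$.
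The planning step is a convex program of polynomial size whose constraints are evaluated by linear programming, so the ellipsoid method solves it in polynomial time.

\begin{algorithm}[ht]
\KwIn{$\mu,\rho,T$. Set $T_0=\lceil T^{2/3}\rceil$ and $\epsilon=T^{-1/4}$.}
\textbf{Plan.} Sell nothing in the first $T_0$ rounds, and let $\widehat F$ be their empirical distribution.
Choose $a_1,\dots,a_T\in P_{\widehat F}$, with partial sums $A_t$, to maximize $\sum_i\min\{B_i,A_{T,i}\}$ up to an additive $1$, subject to
$S_\mu(A_t,tP_{\widehat F})\ge-3\epsilon T$ for all $t$\;
\For{$t=T_0+1,\dots,T$}{
\textbf{Check.} If $S_\mu(s_{t-1},P(b_1,\dots,b_{t-1}))<-T^{9/10}$, leave the loop\;
Sell to a buyer maximizing $(A_{t-1,i}-s_{t-1,i})^+\,b_{t,i}$\;
}
\textbf{Balance.} In every remaining round, sell to a buyer maximizing $(1-e^{y_i-1})\,b_{t,i}$\;
\caption{PCB}\label{alg:pcb}
\end{algorithm}

\subsection{Stochastic Inputs}

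\begin{theorem}\label{thm:stochastic}
Let $T$ exceed a threshold depending only on $n$.
Under i.i.d.\ or random-order inputs, with probability at least $1-1/T$, PCB earns
\[\Rev\ge T\,V_\mu(\rho,F)-T^{9/10}.\]
\end{theorem}

\begin{proof}[Proof sketch]
There are three steps.
First, the sample estimates $P_F$ to within $\epsilon$, so every safe path yields a feasible plan of almost the same value.
Second, favoring the buyers who are furthest behind the plan keeps the total lag at $O(T^{7/8})$.
Third, since the slack is Lipschitz, the check never fails.
\end{proof}

\subsection{Adversarial Inputs}

The next lemma is the converse of Theorem~\ref{thm:necessary}. It is the usual analysis of Balance, started from an arbitrary state.

\begin{lemma}\label{lem:balance}
From any state and on any continuation, running Balance lowers the slack against the observed sequence by at most $1/(2\min_i\rho_i)$.
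\end{lemma}

\begin{theorem}\label{thm:adversarial}
On every input, PCB earns
\[\Rev\ge\mu\,\OPT(\bb)-T^{9/10}-1-\frac1{2\min_i\rho_i}.\]
\end{theorem}

\begin{proof}
The slack starts at $0$. By Lemma~\ref{lem:slack}(b) and (c), it falls by at most $1$ per round.
It is therefore at least $-T^{9/10}-1$ when the loop ends.
Now apply Lemma~\ref{lem:balance} and Lemma~\ref{lem:slack}(a).
\end{proof}

Combining the two input models gives our main result.

\begin{corollary}\label{cor:main}
For every $\mu\in(0,1-1/e]$,
\[\sigma^*(\mu)=\inf_{(\rho,F):\ \opt(\rho,F)>0}\ \frac{V_\mu(\rho,F)}{\opt(\rho,F)},\]
and PCB is $\mu$-competitive with stochastic ratio $\sigma^*(\mu)$.
Moreover, on the $k$-replica of any fixed market, the limiting per-round revenue of any informed $\mu$-competitive strategy exceeds that of PCB by an amount that vanishes as $k\to\infty$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:stochastic} and~\ref{thm:adversarial}, PCB is $\mu$-competitive with stochastic ratio at least the infimum.
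By Theorem~\ref{thm:upper}, no informed strategy does better.
For the last claim, split a safe path evenly among the clones. The result is a safe path of the replica, so PCB earns at least $V_\mu(\rho,F)-o(1)$ per round there.
\end{proof}

\section{Comparison between the Two Input Models}\label{sec:compare}

We now estimate how much stochastic revenue an adversarial guarantee costs. The proofs are in Appendix~\ref{app:compare}.

\subsection{The Optimal Competitive Ratio}

\begin{theorem}\label{thm:endpoint}
$0.85\le\sigma^*(1-1/e)\le0.913$.
\end{theorem}

The upper bound needs only two buyers.
The first has the higher price in every auction and just enough budget to win them all. The second has a huge budget.
A competitive strategy cannot exhaust the first buyer, because the adversary could then send auctions that only she wants.

\begin{proof}[Proof sketch of the lower bound]
We construct a safe path in three steps.

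\paragraph{Step 1.} We let each buyer carry a time-varying discount, and allocate greedily by discounted prices.
Safety and revenue then reduce to inequalities about one buyer at a time (Lemma~\ref{lem:pricing}).

\paragraph{Step 2.} We choose the discounts in three phases.
Up to time $1/20$ we use Balance.
Up to time $1/2$ we increase each discount as fast as safety allows, given the buyer's current speed.
This diverts auctions from fast spenders, who are likely to exhaust their budgets anyway, and builds up slack.
In the second half we use that slack to keep the discounts low.

\paragraph{Step 3.} We bound the loss of every possible trajectory by $0.15$.
\end{proof}

\subsection{Smaller Competitive Ratios}

\begin{theorem}\label{thm:quadratic}
For every $\mu\in(0,1-1/e]$, we have $\mu^2/16\le1-\sigma^*(\mu)\le2.4\,\mu^2$.
\end{theorem}

The loss is quadratic because two small factors multiply.
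To be $\mu$-competitive, it is enough to redirect an $O(\mu)$ fraction of each budget.
It is also enough to do so only when the planned price is an $O(\mu)$ fraction of the new one.

\section{Concluding Remarks}

When a platform throttles a whole market, the demand for a worst-case guarantee amounts to one concave constraint on its spending.
Optimizing under this constraint gives an algorithm with the best possible pair of stochastic and adversarial ratios, and knowing the distribution does not improve the pair.
The exact value of $\sigma^*(1-1/e)$ remains open.
It would also be useful to have convergence rates that are uniform in the number of buyers, and to treat markets with a few dominant buyers, where our adversary is weaker.

\appendix

\section{Missing Proofs in Section~\ref{sec:bounds}}\label{app:bounds}

\subsection{Proof of Lemma~\ref{lem:slack}}

Part (a) holds because $\psi\ge0$.
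For (b), note that $\psi$ is convex on $[0,1]$ with slope in $[0,1]$.
So for fixed $a$, the $i$-th term of \eqref{eq:slack} is concave in $s_i$ with slope in $[0,1]$. Taking a minimum preserves these properties.

For (c), let $a'\in P'$. By the minimax theorem,
\[\min_{a\in P}\|(a'-a)^+\|_1=\max_{p\in[0,1]^n}\big(\langle p,a'\rangle-h_P(p)\big)\le\dist(P,P').\]
Since $P$ is closed downward,
\begin{equation}\label{eq:near}
\text{some }a\in P\text{ satisfies }a\le a'\text{ and }\|a'-a\|_1\le\dist(P,P').
\end{equation}
The coefficient of $a_i$ in \eqref{eq:slack} is $\psi(y_i)-\mu\in[-1,0]$, and (c) follows.

\subsection{Proof of Theorem~\ref{thm:necessary}}

Fix $a\in P(\bb)$ with $a\le B$, and let $y_i=s_i/B_i$. We extend $\bb$ by a random attack.

\paragraph{Step 1: the attack.}
For each $i$ with $\psi(y_i)>0$ in turn, do the following.
Let $N_i=\lfloor k(1-a_i/B_i)\rfloor$, and number the clones of $i$ in a fresh uniformly random order.
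Run stages $j=1,\dots,N_i-1$.
Stage $j$ consists of $\lceil B_i/k^2\rceil$ identical rounds, in which clones $j,\dots,N_i$ have the same price and everyone else has price zero.
The price is chosen so that the stage has total value $B_i/k$; it is at most $k$.

The whole attack takes at most $\|\rho\|_1T/k+nk$ rounds, so it fits in the horizon. All later rounds have zero prices.

\paragraph{Step 2: the offline revenue.}
Place the spending $a_i$ on the clones numbered above $N_i$, whose budgets total at least $a_i$.
(If $i$ is not attacked, use all her clones.)
Give stage $j$ to clone $j$. This shows
\begin{equation}\label{eq:off}
\OPT\ge\sum_ia_i+\sum_{i:\ \psi(y_i)>0}(B_i-a_i)-2\|B\|_1/k.
\end{equation}

\paragraph{Step 3: the online revenue.}
Fix an attacked buyer with $N=N_i\ge2$, and measure money in units of $B_i/k$.
Let $r=1-y_i$ and $K=\lceil Ne^{-r}\rceil$.
Call the clones numbered $1,\dots,N-K$ early, and those numbered $N-K+1,\dots,N$ late.

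The late clones form a uniformly random $K$-subset of the $k$ clones, independent of the state before their attack.
Their expected remaining budget is therefore $Kr$, which bounds what they pay.

Early clones can pay only in stages $j\le N-K$.
During such a stage, the order of the $N-j+1$ active clones is uniform given everything the strategy has seen.
So in expectation at most $1-K/(N-j+1)$ is charged to early clones.
The expected revenue from the attack is thus at most
\[Kr+(N-K)-K\sum_{m=K+1}^N\frac1m.\]
Since $K\le Ne^{-r}+1$,
\[\sum_{m=K+1}^N\frac1m\ge\ln\frac{N+1}{K+1}\ge\ln\frac NK-\frac1K\ge r-\frac eN-\frac1K.\]
The revenue is therefore at most $N-K+e+1\le N(1-e^{-r})+4$.
In the original unit this is at most $(B_i-a_i)(1-e^{y_i-1})+4B_i/k$. The same bound is trivial when $N\le1$.

\paragraph{Step 4: putting everything together.}
By Step 3 and \eqref{eq:off},
\[\E[\Rev-\mu\,\OPT]\le\sum_i\big[s_i-\mu a_i-(B_i-a_i)\psi(y_i)\big]+6\|B\|_1/k.\]
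The attack is independent of the strategy's coins, so competitiveness makes the left side at least $-o(T)$, uniformly in $\bb$ and $a$.
Minimizing over $a$ proves the theorem.

\subsection{Proof of Theorem~\ref{thm:upper}}

We use the following estimate, with $T_0$ and $\epsilon$ as in Algorithm~\ref{alg:pcb}.

\begin{lemma}\label{lem:conc}
Let $T$ exceed a threshold depending only on $n$, and let the input be i.i.d.\ or in random order.
With probability at least $1-1/(2T)$, the empirical distribution $G$ of every prefix and every suffix of length at least $T_0$ satisfies $\dist(P_G,P_F)\le\epsilon$.
\end{lemma}

\begin{proof}
The map $p\mapsto\max_ip_ib_i$ takes values in $[0,1]$ and is $1$-Lipschitz in $\ell_\infty$.
So it suffices to have error $\epsilon/2$ on a grid of mesh $\epsilon/4$.
Hoeffding's inequality also holds for sampling without replacement \cite{Hoe63}.
It bounds the failure probability by $4T(4/\epsilon+2)^n\exp(-T_0\epsilon^2/2)$, and $T_0\epsilon^2\ge T^{1/6}$.
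\end{proof}

Run the strategy on the $k$-replica with i.i.d.\ inputs.
Let $s^{k,T}_i(t/T)$ be $1/T$ times the expected revenue from the clones of $i$ after round $t$, and interpolate linearly.
Each price vector is independent of the past, so the expected charges in one round lie in $P_F$.
Revenue increments are no larger than charges. Hence $s^{k,T}$ is a path.

Apply Theorem~\ref{thm:necessary} conditionally on the first $t$ vectors.
Replace their set $P(\bb)$ by $tP_F$, using Lemmas~\ref{lem:slack}(c) and~\ref{lem:conc}.
Then average, using concavity. For $\theta\le1-2\|\rho\|_1/k$, this gives
\[S_\mu\big(s^{k,T}(\theta),\theta P_F\big)\ge-6\|\rho\|_1/k-o(1)\qquad\text{as }T\to\infty.\]

Choose $k\to\infty$ and $T=T(k)$ along which the revenue tends to the double $\limsup$ and the $o(1)$ term tends to zero.
Paths are uniformly Lipschitz, so a subsequence converges uniformly to a path.
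By continuity of the slack, the limit is safe on all of $[0,1]$.
Its value is the double $\limsup$, which is therefore at most $V_\mu(\rho,F)$.

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

\subsection{Proof of Theorem~\ref{thm:stochastic}}

We work on the event of Lemma~\ref{lem:conc}. Implicit constants depend only on $n$.

\paragraph{Step 1: the plan is good.}
Take any safe path $s$.
Each vector $T\big(s(t/T)-s((t-1)/T)\big)$ lies in $P_F$.
By \eqref{eq:near}, it is within $\epsilon$ in $\ell_1$ of some $a_t\in P_{\widehat F}$.
By Lemma~\ref{lem:slack}, the resulting plan has slack at least $-2\epsilon T$ at all times, so it is feasible.
Hence PCB's plan has value at least $TV_\mu(\rho,F)-\epsilon T-1$.

\paragraph{Step 2: the plan is tracked.}
Consider the process that never leaves the loop.
Let $D_t=(A_t-s_t)^+$, and let $c_t$ be the vector of charges in round $t$.
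Both $a_t$ and $c_t$ are nonnegative with $\ell_1$ norm at most $1$. Therefore
\[\|D_t\|_2^2\le\|D_{t-1}+a_t-c_t\|_2^2\le\|D_{t-1}\|_2^2+2\langle D_{t-1},a_t-c_t\rangle+2.\]
Let $F_t$ be the conditional law of $b_t$. It is $F$ for i.i.d.\ inputs, and the empirical distribution of the remaining suffix in random order.
For $T_0<t\le T-T_0$, the selling rule gives
\[\E\big[\langle D_{t-1},c_t\rangle\mid\text{past}\big]=h_{P_{F_t}}(D_{t-1})\ge h_{P_{\widehat F}}(D_{t-1})-2\epsilon T\ge\langle D_{t-1},a_t\rangle-2\epsilon T.\]
The terms $\langle D_{t-1},c_t\rangle$ lie in $[0,T]$.
By the Azuma--Hoeffding inequality, with probability at least $1-1/(2T)$, all their centered partial sums are $O(T^{3/2}\sqrt{\log T})$.
Thus, for $t\le T-T_0$,
\[\|D_t\|_2^2\le T_0^2+4\epsilon T^2+2T+O(T^{3/2}\sqrt{\log T})=O(T^{7/4}).\]
The last $T_0$ rounds add at most $T_0$ to $\|D_t\|_1$. So $\|D_t\|_1=O(T^{7/8})$ for all $t$.

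\paragraph{Step 3: the check never fails.}
For $t\ge T_0$, we have $\dist(P(b_1,\dots,b_t),tP_{\widehat F})\le2\epsilon T$.
By Lemma~\ref{lem:slack},
\[S_\mu(s_t,P(b_1,\dots,b_t))\ge-5\epsilon T-\|D_t\|_1>-T^{9/10}\]
for large $T$. So PCB coincides with the process of Step 2.
Its revenue is at least $TV_\mu(\rho,F)-\epsilon T-1-\|D_T\|_1$, which proves the theorem.

\subsection{Proof of Lemma~\ref{lem:balance}}

Let $m(y)=(1-e^{y-1})^+$, $w(y)=\mu-\psi(y)$ and $U(y)=y-\psi(y)$.
The sum in \eqref{eq:slack} equals $\sum_i[B_iU(y_i)-a_iw(y_i)]$.
On $[0,1]$ we have $U'\ge m\ge w\ge0$. Also, $m$ and $w$ are nonincreasing, and $m$ is $1$-Lipschitz.

Let $y^0$ and $y^1$ be the states before and after the Balance rounds.
Take any feasible $a$ for the whole sequence, and write $a=a'+a''$, where $a'$ comes from the earlier rounds and $a''$ from the Balance rounds.

A sale at price $b$ to buyer $i$ raises $B_iU(y_i)$ by at least $b\,m(y_i)-1/(2B_i)$, even if it exhausts her budget.
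Balance chooses the buyer, so $b\,m(y_i)\ge\max_jb_{t,j}w(y^1_j)$.
Summing over at most $T$ rounds,
\[\sum_iB_i\big(U(y^1_i)-U(y^0_i)\big)\ge\sum_ia''_iw(y^1_i)-\frac1{2\min_i\rho_i}.\]
Also, $\sum_i[B_iU(y^0_i)-a'_iw(y^1_i)]$ is at least the initial slack, since $w(y^1_i)\le w(y^0_i)$.
Adding the two inequalities proves the lemma.

\section{Missing Proofs in Section~\ref{sec:compare}}\label{app:compare}

In the first two subsections, $\mu=1-1/e$. We write
\[\kappa=\frac1{e-1},\qquad\lambda=1+\kappa=\frac1\mu,\qquad\phi(y)=\kappa(e^y-1),\qquad\Phi(y)=\int_0^y\phi=\phi(y)-\kappa y.\]
Then $\psi=\mu\phi$ and $\phi(1)=1$. With $u_i=a_i/\rho_i$, the sum in \eqref{eq:slack} equals $\mu$ times
\begin{equation}\label{eq:norm}
\sum_i\rho_i\big[\lambda y_i-u_i-(1-u_i)\phi(y_i)\big].
\end{equation}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:endpoint}}

Let $y^*=0.55$ and $\eta=1-\Phi(y^*)/y^*$.
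Every round has prices $(1,\eta)$, and $\rho=(1,Z)$ with $Z$ large. Then $\opt=1$.

Consider the end of a safe path. We have $Zy_2\le\eta(1-y_1)$, and so $\phi(y_2)\le y_2\le1/Z$.
Apply \eqref{eq:norm} with $a=(0,\eta)$, using $\lambda y-\phi(y)=y-\Phi(y)$:
\[0\le y_1-\Phi(y_1)+Zy_2-\eta\big(1-\phi(y_2)\big)\le(1-\eta)y_1-\Phi(y_1)+1/Z.\]
The ratio $\Phi(y)/y$ is strictly increasing, so $y_1\le y^*+o(1)$ as $Z\to\infty$.
The revenue is at most $y_1+\eta(1-y_1)$. By Corollary~\ref{cor:main},
\[\sigma^*(1-1/e)\le1-(1-y^*)\Phi(y^*)/y^*<0.9128.\]

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:endpoint}}\label{app:endpoint}

Fix a market. By Corollary~\ref{cor:main}, it suffices to find a safe path of value at least $0.85\,\opt$.

\subsubsection*{Step 1: reduction to one buyer}

Let $s$ be a path with $y_i=s_i/\rho_i\le1$.
We say that it is \emph{supported} by measurable discounts $d_i(\theta)\in[0,1]$ if $s'(\theta)$ maximizes $\sum_i(1-d_i(\theta))a_i$ over $a\in P_F$ for almost every $\theta$.
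Dropping the index $i$, define
\[J(\theta)=\int_0^\theta d\,y',\qquad K(\theta)=\int_0^\theta d,\qquad D(\theta)=J(\theta)+\kappa y(\theta).\]

\begin{lemma}\label{lem:pricing}
A supported path is safe if every buyer satisfies, at all times,
\[\text{\rm(C1)}\quad J\ge\Phi(y),\qquad\qquad\text{\rm(C2)}\quad K\le\theta D.\]
Further, let $g:[0,1]\to[0,1]$ be measurable, and define a buyer's loss as
\[L=1-y(1)-\int_0^1g\,(1-d)(1-y')\dd\theta.\]
If $L\le1-\sigma$ for every buyer, the path has value at least $\sigma\,\opt$.
\end{lemma}

\begin{proof}
Let $a\in\theta P_F$ with $a\le\rho$.
Comparing $s'$ with $a/\theta$ and integrating over $[0,\theta]$ gives
$\sum_i\rho_i(y_i-J_i)\ge\sum_i\rho_iu_i(1-K_i/\theta)$.
So \eqref{eq:norm} is at least
\[\sum_i\rho_i\big[u_i(D_i-K_i/\theta)+(1-u_i)(J_i-\Phi(y_i))\big]\ge0.\]

Next, let $(\rho_iu_i^*)_i$ be a fluid optimum. Comparing $s'$ with it, with weight $g$, gives
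\[\sum_i\rho_iy_i(1)\ge\sum_i\rho_i\Big[y_i(1)+\int_0^1g\,(1-d_i)(u_i^*-y_i')\dd\theta\Big].\]
The bracket is affine in $u_i^*$. It is nonnegative at $u_i^*=0$ and equals $1-L_i\ge\sigma$ at $u_i^*=1$.
Hence it is at least $\sigma u_i^*$.
\end{proof}

\subsubsection*{Step 2: construction of the path}

Let $\tau=1/20$ and $\Lambda=\ln\frac1{2\tau}=\ln10$.

\paragraph{Phase 1, on $[0,\tau]$.}
Use the discounts $d=\phi(y)$.
The set of maximizers in $P_F$ is nonempty, compact, convex, bounded and upper semicontinuous in the state.
A differential inclusion with such a right side has a solution on any bounded interval \cite[Chapter 2]{AC84}.
We truncate the solution at $\rho$. It remains supported, because exhausted buyers have $d=1$.

Here $J=\Phi(y)$ and $K\le\theta\phi(y)=\theta D$, so (C1) and (C2) hold. Write $y_0=y(\tau)$.

\paragraph{Phase 2, on $[\tau,1/2]$.}
A buyer with state $D\le1$ who spends at speed $r=y'$ gets the discount
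\[d(r)=\frac{D+\kappa}{1-\theta r}-\kappa\qquad\text{for }0\le r\le\bar r:=\frac{1-D}{\lambda\theta}.\]
This increases strictly from $D$ to $1$. Set $d(r)=1$ for $r>\bar r$.
Choose the speeds to maximize the concave function $\sum_i\rho_i\int_0^{r_i}(1-d_i)$ over $(\rho_ir_i)_i\in P_F$.

Since $P_F$ is closed downward, some maximizer has $r_i\le\bar r_i$ for all $i$.
By strict concavity, exactly one does. It therefore depends continuously on time and on $(D_i)_i$.
Peano's theorem gives a solution of $y'=r$, $D'=(d+\kappa)r$.
The bound $D\le1$ persists because $r=0$ at $D=1$.
The first-order condition says that the path is supported.

The definition of $d(r)$ gives $(\theta D)'=d=K'$, which preserves (C2).
Define $\xi\le1$ by $D=\phi(\xi)$. Then $\xi(\tau)=y_0$ and
\[\xi'=\frac{D'}{D+\kappa}=\frac{r}{1-\theta r}\ge y'.\]
So $y\le\xi\le1$ and $J=\phi(\xi)-\kappa y\ge\Phi(y)$, which is (C1).

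From now on, $\xi$, $J$ and $D$ denote the values at time $1/2$. Write $y_1=y(1/2)$ and $z=y_1-y_0$.
With respect to the measure $\mathrm d\theta/\theta$, the interval has mass $\Lambda$ and $\theta r$ has integral $z$.
Cauchy--Schwarz gives
\begin{equation}\label{eq:gap}
\xi-y_1=\int_\tau^{1/2}\frac{(\theta r)^2}{1-\theta r}\,\frac{\mathrm d\theta}\theta\ \ge\ \frac{z^2}{\Lambda-z}.
\end{equation}

\paragraph{Phase 3, on $[1/2,1]$.}
Speeds and discounts are constant. For an increment $0<\Delta<1-y_1$, put
\[d(\Delta)=\frac{\big(\Phi(y_1+\Delta)-J\big)^+}{\Delta}.\]
Because $\Phi$ is convex and $J\ge\Phi(y_1)$, this is nondecreasing and at most $\phi(y_1+\Delta)$.
Set $d(\Delta)=1$ for $\Delta>1-y_1$, and extend by the constant $d(0^+)$ to $\Delta\le0$.

Choose increments maximizing $\sum_i\rho_i\int_0^{\Delta_i}(1-d_i)$ over $(\rho_i\Delta_i)_i\in\frac12P_F$. As before, we may take $\Delta_i\le1-y_{1,i}$.
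The first-order condition provides supporting discounts.
They equal $d(\Delta)$, except at $\Delta=1-y_1$, where they lie between the left limit and $1$. In all cases,
\[\Phi(y_1+\Delta)\le J+d\Delta\qquad\text{and}\qquad d\le\phi(y_1+\Delta).\]
The first inequality is (C1) at time $1$. By convexity, (C1) holds throughout the phase.
For (C2), note that during the phase
\[(\theta D(\theta))'\ge D+(d+\kappa)\Delta\ge\phi(y_1+\Delta)\ge d=K'.\]
By Lemma~\ref{lem:pricing}, the path is safe.

\subsubsection*{Step 3: bounding the loss}

Take $g=1/5$ on $[0,\tau]$ and $g=1$ afterwards. The three phases give the following.
\begin{itemize}
\item In Phase 1, $\int(1-d)\ge\tau(1-\phi(y_0))$ and $\int(1-d)y'=y_0-\Phi(y_0)$.
\item In Phase 2, $\int d=\phi(\xi)/2-\tau\phi(y_0)$ and $\int d\,y'=\phi(\xi)-\kappa y_1-\Phi(y_0)$.
\item In Phase 3, $\int d\,(1-y')=d\,(1/2-\Delta)$.
\end{itemize}
Substituting into the definition of $L$,
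\begin{equation}\label{eq:loss}
L\le E(y_0)+\kappa y_1-\tfrac12\phi(\xi)+d\,(\tfrac12-\Delta),
\end{equation}
where
\[E(y)=\tfrac45\big[\tau(1-\phi(y))-y+\Phi(y)\big]=0.04+0.76\,\phi(y)-0.8\,\lambda y.\]
The function $E$ is convex and decreasing on $[0,1]$. We show $L\le0.15$ in two cases.

\paragraph{Case 1: $y_1+\Delta=1$ and $\Delta<1/2$.}
The last term of \eqref{eq:loss} is at most $y_1-1/2$.
Let $\beta=\xi-y_0$ and $\gamma=1-y_0$, so that $0\le\beta\le\gamma\le1$.
Inequality \eqref{eq:gap} rearranges to $z\le\beta-\beta^2/(\Lambda+\beta)$.
Using also $\phi(\xi)\ge1-\lambda(1-\xi)$, we get
\[L\le-0.76-0.56\kappa+\lambda H,\qquad H=0.76e^{-\gamma}+0.3\gamma+\frac\beta2-\frac{\beta^2}{\Lambda+\beta}.\]
Since $H$ is convex in $\gamma$, it suffices to consider $\gamma=1$ and $\gamma=\beta$.

For $\gamma=1$, maximizing over $\beta$ gives $H\le0.76/e+0.3+(3/2-\sqrt2)\Lambda<0.778$.

For $\gamma=\beta$, we use two bounds on $[0,1]$:
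\[e^{-\beta}\le1-\beta+\beta^2(0.5-0.132\beta),\qquad\frac1{\Lambda+\beta}\ge0.394-0.092\beta.\]
The first follows from the chord of the convex function $(e^{-\beta}-1+\beta)/\beta^2$, and the second from the tangent at $\beta=1$. They give
\[H\le0.76+0.04\beta-0.014\beta^2-0.008\beta^3.\]
This cubic is concave, and its tangent at $\beta=0.8$ stays below $0.78$ on $[0,1]$.

Hence $L\le-0.76-0.56\kappa+0.78\lambda<0.149$.

\paragraph{Case 2: all other trajectories.}
Now $d\,(1/2-\Delta)$ is at most the supremum of
\[\big(\Phi(y_1+\delta)-J\big)\Big(\frac1{2\delta}-1\Big)\]
over $\delta\in(0,1/2]$. The choice $\delta=1/2$ covers the case where $d\,(1/2-\Delta)\le0$.

Let $Q=J-\Phi(y_1)=\phi(\xi)-\phi(y_1)$. By \eqref{eq:gap}, $Q\ge\kappa e^{y_1}z^2/(\Lambda-z)$. We have
\[\Phi(y_1+\delta)-J=\kappa\big(e^{y_1}(e^\delta-1)-\delta\big)-Q,\qquad
\frac{e^\delta-1}\delta\Big(\frac12-\delta\Big)\le\frac12-\frac34\delta-\frac5{12}\delta^2.\]
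The inequality holds because all omitted Taylor coefficients are negative.
Substituting into \eqref{eq:loss} gives $L\le E(y_0)+\kappa y_0+\kappa\sup_\delta f$, where
\[f=z+\delta-e^{y_1}\Big[\frac{z^2}{2(\Lambda-z)}\Big(\frac1\delta-1\Big)+\frac34\delta+\frac5{12}\delta^2\Big].\]

If $y_0\ge0.81$, then $e^{y_1}\ge4/3$, so $f\le z\le1-y_0$.
Hence $L\le E(0.81)+\kappa<0.149$.

Suppose $y_0\le0.81$.
The convex function $E(y)+\kappa y$ equals $0.04$ at $0$ and is below $0.039$ at $0.81$. So $E(y_0)+\kappa y_0\le0.04$.
To bound $f$, we use $e^{y_1}\ge e^z$ and
\[\frac{e^zz^2}{2(\Lambda-z)}\ge X:=0.217z^2e^{1.4z},\qquad\frac5{12}\delta^2\ge\frac\delta4-0.0375,\qquad e^z-1\ge ze^{z/2}.\]
Together with the AM--GM inequality, these give
\begin{align*}
f&\le z+0.0375e^z+X-\frac X\delta-\delta(e^z-1)\\
&\le G(z):=z+0.0375e^z+0.217z^2e^{1.4z}-0.931z^{3/2}e^{0.95z}.
\end{align*}
The function $G$ is concave on $[0,1]$, because
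\[e^{-0.95z}G''(z)\le(0.73+1.91z+0.67z^2)-(0.69z^{-1/2}+2.65z^{1/2}+0.84z^{3/2})<0.\]
Moreover, $G(1/3)<0.1783$ and $-0.004<G'(1/3)<0$. So $G<0.18$ on $[0,1]$, and
\[L\le0.04+0.18\kappa<0.145.\]

In every case $L\le0.15$. Lemma~\ref{lem:pricing} completes the proof.

\subsection{Proof of Theorem~\ref{thm:quadratic}}

\paragraph{The loss is at least $\mu^2/16$.}
This order of loss is due to \cite{MOZ12}; we include a short proof.
Let $\eta=\mu/4$.
Prices are $(1,0)$ with probability $\eta/(1+\eta)$, and $(1,\eta)$ otherwise.
Both buyers have $\rho_i=\eta/(1+\eta)$, which we take as the unit of money. Then $\opt=2$ and
\[P_F=\{a\ge0:\ a_2\le1,\ \eta a_1+a_2\le1+\eta\}.\]
The set $\eta P_F$ contains $(1,0)$. By Lemma~\ref{lem:slack}(a), a safe path has $s_1(\eta)+s_2(\eta)\ge\mu$.
Since $s_2(\eta)\le\eta$, we get $s_1(\eta)\ge\mu-\eta$. Therefore
\[s_2(\eta)\le\eta\big(1+\eta-s_1(\eta)\big)\le\eta-\mu^2/8.\]
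Hence $s_2(1)\le1-\mu^2/8$ and $V_\mu\le2-\mu^2/8$.

\paragraph{The loss is at most $2.4\mu^2$.}
For $\mu\ge1/4$, this follows from Theorem~\ref{thm:endpoint}, since $\sigma^*$ is nonincreasing.
For $\mu\le1/4$, we give an informed strategy with loss at most $2\mu^2$.

Fix a randomized rule that maps price vectors to buyers and achieves a fluid optimum $a^*\le\rho$.
In round $t$, draw a planned buyer $j$ from this rule.
Cancel the plan for the round if it would take her total planned amount above $B_j$.
Let $\beta_t$ be the planned price, or $0$ if there is no plan.

Let $\ell(y)=(\mu-y/2)^+$, and let $i$ maximize $b_{t,i}\ell(y_i)$.
If $b_{t,i}\ell(y_i)>\beta_t/2$, \emph{divert} the round to $i$. Otherwise follow the plan.

\emph{Adversarial inputs.}
Let $q_i=\ell(y_i)\in[0,\mu]$ at the end. Weak duality gives
\[\mu\,\OPT\le\sum_iB_i(\mu-q_i)+\sum_t\max_ib_{t,i}q_i.\]
Since $\ell$ is nonincreasing and at most $1/2$, each maximum is at most half of that round's charge. So
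\[\mu\,\OPT\le\sum_i\big[B_i\min\{\mu,y_i/2\}+s_i/2\big].\]
If $s_i\le B_i$, the $i$-th term is at most $s_i$.
In any case, planned charges total at most $B_i$ and diverted charges at most $2\mu B_i+1$.
So the term is at most $(2\mu+1/2)B_i+1/2\le B_i+1/2$.
Thus $\Rev\ge\mu\,\OPT-n/2$.

\emph{Stochastic inputs.}
Planned amounts respect the budgets, so the revenue is at least the sum of $\beta_t$ over the rounds that are not diverted.
Also, $\E\sum_t\beta_t=T\,\opt-O(\sqrt T)$.

Suppose a round with $\beta_t>0$ is diverted to $i$. Then $b_{t,i}>\beta_t$.
Almost surely $a_i^*=\rho_i$, since otherwise moving a small share of such rounds to $i$ would improve the fluid optimum.
The round loses $\beta_t<2b_{t,i}\ell(y_i)$.
The total loss from diversions is therefore at most
\[\sum_{i:\ a^*_i=\rho_i}\Big(2B_i\int_0^1\ell+O(1)\Big)\le2\mu^2\,T\,\opt+O(1).\]
Hence $\sigma^*(\mu)\ge1-2\mu^2$, which completes the proof.

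\end{document}
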